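\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}

\newcommand{\T}{\mathcal T}
\newcommand{\St}{\operatorname{St}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\nsq}{\not\simeq}

\begin{document}

\title{Optimal location conditions for hyperbolicity, and a flat plane theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Osajda proved that a simply connected locally $5$--large complex is Gromov hyperbolic if its dwheels of six types lie in $1$--balls. We determine exactly which subsets of the six types suffice; in particular, three planar types do. Assuming only two of them, which is less than $7$--location, we show that isometrically embedded flats are the only obstruction to hyperbolicity. As an application we weaken Thurston's $5/6^*$ condition on triangulations of $3$--manifolds.
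\end{abstract}

\maketitle

\section{Introduction}

A \emph{dwheel} in a simplicial complex is a union of two overlapping wheels with adjacent centres (see Subsection~\ref{s:loc}). It is \emph{located} if it lies in the star of a vertex. A dwheel formed by a $k$--wheel and an $l$--wheel is either planar, of \emph{type} $P_{kl}$, or nonplanar, of type $N_{kl}$. Given a set $\T$ of types, we call a complex \emph{$\T$--located} if all its dwheels of these types are located. For locally $5$--large complexes, the conditions of $7$--location and $8$--location from \cite{Osa} correspond to the sets
\[
\T_7=\{P_{55},P_{56},N_{55}\},\qquad \T_8=\{P_{55},P_{56},P_{57},P_{66},N_{55},N_{56}\}.
\]
Osajda \cite{Osa} proved that simply connected $8$--located locally $5$--large complexes are hyperbolic. Laz\u ar \cite{Laz} proved an analogue for a different notion of $8$--location, stated in terms of loops. Under $7$--location, Hoda and Laz\u ar \cite{HL} obtained a quadratic isoperimetric inequality, Goldman and Przytycki \cite{GP} asphericity, and Oyakawa \cite{Oya} biautomaticity.
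\medskip

Our main result says precisely which parts of $8$--location are needed for hyperbolicity.

\begin{theoremA}
For $\T\subseteq\T_8$ the following are equivalent.
\begin{enumerate}
\item[(a)] The $1$--skeleton of every simply connected $\T$--located locally $5$--large simplicial complex is Gromov hyperbolic.
\item[(b)] $\T$ contains $\{P_{55},P_{56},P_{66}\}$ or $\{P_{55},P_{57},P_{66},N_{55}\}$.
\end{enumerate}
When {\rm(b)} holds, the hyperbolicity constant is universal.
\end{theoremA}

Thus three of Osajda's six conditions can be dropped, including both nonplanar ones. If $P_{66}$ is dropped too, the equilateral triangulation of the Euclidean plane becomes an example. Our second result shows that it accounts for every failure of hyperbolicity. Let $H_R$ be the combinatorial ball of radius $R$ in this plane, a regular hexagon.

\begin{theoremB}
Let $X$ be a simply connected $\{P_{55},P_{56}\}$--located locally $5$--large simplicial complex. Then $X$ satisfies a quadratic isoperimetric inequality, and $X^{(1)}$ is hyperbolic if and only if, for some $R$, the graph $H_R^{(1)}$ does not embed isometrically in $X^{(1)}$. If $X$ is locally finite and has a cocompact automorphism group, then $X^{(1)}$ is hyperbolic if and only if it contains no isometric copy of the $1$--skeleton of the equilateral plane.
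\end{theoremB}

Flat plane theorems of this kind are due to Przytycki \cite{Prz} for systolic complexes and to Osajda \cite[Section 7]{Osa2} for weakly systolic ones. Both classes are $7$--located and locally $5$--large \cite{HL}. To our knowledge the criterion in Theorem B is new already for $7$--located complexes. The isoperimetric statement removes the hypothesis $N_{55}$ from the result of \cite{HL}.

Thurston conjectured that a closed triangulated $3$--manifold has hyperbolic fundamental group if all edges have degree $5$ or $6$ and no triangle has two edges of degree $5$. This was proved by Elder, McCammond and Meier \cite{EMM}, and again in \cite{Osa}. Theorem B allows us to admit such triangles.

\begin{theoremC}
Let $M$ be a closed $3$--manifold with a simplicial triangulation whose edges have degree $5$ or $6$. Suppose that every edge of degree $5$ lies in at most one triangle having another edge of degree $5$. Then $\pi_1(M)$ is hyperbolic.
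\end{theoremC}

Like \cite{HL}, we work with minimal disc diagrams. There it is shown that, under $7$--location, the degrees of adjacent interior vertices of such a disc add up to at least $12$. This fails without $N_{55}$. We instead merge some pairs of triangles into squares, and redistribute the curvature of the resulting tiling by discharging, a method going back to Wernicke \cite{Wer}. This gives Theorem A in Section~\ref{s:hyp}. In Section~\ref{s:flat} we prove Theorem B, by showing that flat minimal discs are isometrically embedded away from their boundary. That strategy, and the device of changing a flat one vertex at a time, come from Elsner's work on systolic complexes \cite{Els}. Theorem C is proved in Section~\ref{s:man}.

\section{Preliminaries}

\subsection{Simplicial complexes}
The link and the closed star of a vertex $v$ of a simplicial complex $X$ are denoted by $X_v$ and $\St(v)$. Distances are measured in the $1$--skeleton, and cycles are embedded. We call $X$ \emph{locally $5$--large} if each $X_v$ is flag and has no full $4$--cycle. Then $\St(v)$ has the same two properties. We do not require $X$ itself to be flag, which is convenient in Section~\ref{s:man}. For flag complexes our definitions agree with those of \cite{Osa}.

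\subsection{Location}\label{s:loc}
For $k\geqslant4$, a \emph{$k$--wheel} $(v;C)$ is the cone with centre $v$ over a full $k$--cycle $C$ of $X_v$, its \emph{rim}. A \emph{dwheel} is the union of a $k$--wheel $(v;C)$ and an $l$--wheel $(v';C')$ such that $C$ contains a path $(w,v',a)$, the rim $C'$ contains a path $(w,v,a')$, and $\{v,v',a,a'\}$ is a simplex. Its type is $P_{kl}=P_{lk}$ if $a=a'$, and $N_{kl}=N_{lk}$ otherwise. A dwheel need not be a full subcomplex.

\subsection{Fillings}
A \emph{loop} of length $n\geqslant3$ is a simplicial map, possibly degenerate, from an $n$--cycle to $X$. A \emph{filling} of the loop is a disc $D$ bounded by this cycle and divided into triangles, together with an extension $f$ of the loop to the vertices of $D$. We require the vertices of each triangle to \emph{span}, which means that their images form a simplex of $X$. Each triangle of $D$ has three distinct vertices, but parallel edges are permitted. Every null-homotopic loop has a filling. The \emph{area} of a filling is its number of triangles. It equals $n+2I-2$, where $I$ is the number of interior vertices.

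A filling is \emph{minimal} if it has the least area among fillings of its loop. A minimal filling has no parallel edges, since otherwise we could delete the disc between two such edges and identify them. So it is a simplicial complex. Any subdisc of a minimal filling bounded by a cycle is again minimal.

We use the following standard fact \cite[Theorem III.H.2.9]{BH}: if $X$ is connected and each loop of length $n$ has a filling of area at most $Cn$, then $X^{(1)}$ is $\delta$--hyperbolic, with $\delta$ depending only on $C$.

\section{Hyperbolicity}\label{s:hyp}
This section contains the proof of Theorem A. Throughout, $X$ is locally $5$--large and $\{P_{55}\}$--located, and $(D,f)$ is a minimal filling of a loop of length $n$.

\subsection{Flips}
Let $ab$ be an interior edge of $D$, lying in triangles $abc$ and $abd$. We call $c,d$ its \emph{apexes}, and we call $ab$ \emph{flippable} if $a,b,c,d$ span. In that case \emph{flipping} $ab$, that is, replacing it by $cd$, gives another minimal filling.

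\begin{lemma}\label{l:wheel}
Let $u$ be an interior vertex of $D$ of degree $k$.
\begin{enumerate}
\item We have $k\geqslant5$. If $k=5$, no edge at $u$ is flippable.
\item If $k\leqslant7$ and no edge at $u$ is flippable, then $f$ maps the star of $u$ isomorphically onto a $k$--wheel.
\item If $X$ is $\{P_{kl}\}$--located, the stars of two adjacent interior vertices of degrees $k$ and $l$ are not both mapped isomorphically onto wheels.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x_1,\dots,x_k$ be the neighbours of $u$ in cyclic order. Call a nonconsecutive pair $x_i,x_j$ a \emph{chord} if $u,x_i,x_j$ span. The complex $\St(f(u))$ is flag, and every closed walk of length $4$ in it has two opposite vertices that are equal or adjacent. So for $k\leqslant4$ the star of $u$ could be retriangulated without $u$. For $k=5$, a flip at $u$ would give $u$ degree $4$. This proves (1).

The edge $ux_i$ is flippable exactly when $x_{i-1},x_{i+1}$ is a chord. If $x_i,x_{i+3}$ is a chord, then so is $x_i,x_{i+2}$ or $x_{i+1},x_{i+3}$. Hence in (2) there are no chords. Two vertices of the star with the same image would give a chord, and (2) follows.

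In (3) the two wheels would form a dwheel of type $P_{kl}$, contained in some $\St(y)$. The two vertices could then be replaced by one vertex mapped to $y$.
\end{proof}

\begin{lemma}\label{l:56}
Let $v,u$ be adjacent interior vertices of $D$ with $\deg v=5$. Then $\deg u\geqslant6$. If $\deg u=6$, then every flippable edge at $u$ has $v$ as an apex. Such an edge exists if $X$ is $\{P_{56}\}$--located, and does not exist if $X$ is $\{N_{55}\}$--located.
\end{lemma}
\begin{proof}
The first assertion and the one about $P_{56}$ follow from Lemma~\ref{l:wheel}. Let $\deg u=6$ and let $ub$ be flippable. Then $b\neq v$. If $v$ were not an apex, the flip would leave $u,v$ adjacent and both of degree $5$. So the apexes are $v$ and some vertex $d$.

The star of $v$ before the flip and the star of $u$ after it map onto $5$--wheels. Since $u,v,b,d$ span, these form a dwheel of type $N_{55}$ or $P_{55}$. Suppose it lies in $\St(y)$. As $\St(f(u))$ is flag, $\{y,f(b),f(d)\}$ is a simplex. So again $u$ and $v$ can be replaced by one vertex mapped to $y$, contrary to minimality.
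\end{proof}

\subsection{Tilings and curvature}
Choose a set of flippable edges of $D$, no two in a common triangle, that is maximal under inclusion. Erasing these edges gives a \emph{tiling} of $D$, whose \emph{tiles} are triangles and squares. Any choice of one diagonal in each square gives a minimal filling, called a \emph{refinement}. From now on, edges and neighbours are those of the tiling, unless a refinement is mentioned.

For a vertex $v$, let $\val(v)$, $c(v)$ and $s(v)$ be the numbers of edges, tiles and squares at $v$. A \emph{$k$--vertex} is an \emph{interior} vertex with $\val(v)=k$. By Lemma~\ref{l:wheel}(1), $k\geqslant5$. An edge is \emph{thin} if it lies in two triangular tiles. By maximality, thin edges are not flippable. The ends of a thin edge lie in no common square, because refinements have no parallel edges. Hence some refinement has no diagonal at either end; we say that it is \emph{adapted} to the edge. Lemma~\ref{l:56}, applied to such a refinement, shows that
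\begin{equation}\label{e:55}
\text{no thin edge joins two $5$--vertices.}
\end{equation}

Put $\kappa(v)=6-c(v)-s(v)/2$ for interior vertices, and $\kappa(v)=3-c(v)-s(v)/2$ for boundary vertices. This is the curvature, in units of $\pi/3$, when all tiles are regular. The Gauss--Bonnet formula gives
\begin{equation}\label{e:GB}
\sum_v\kappa(v)=6.
\end{equation}
A vertex is \emph{flat} if it is a $6$--vertex with $s=0$. All other vertices, including the boundary ones, are \emph{nonflat}. A vertex is \emph{positive} if it is interior and has $\kappa>0$. So a positive vertex is a $5$--vertex, and it has either $s=0$, $\kappa=1$ and five thin edges, or $s=1$, $\kappa=1/2$ and exactly three thin edges, which are consecutive.

\begin{lemma}\label{l:tiling}
\begin{enumerate}
\item No vertex is joined to positive vertices by three consecutive edges that are all thin. In particular, at most $\lfloor 2k/3\rfloor$ thin edges join a $k$--vertex to positive vertices.
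\item If $X$ is $\{P_{56}\}$--located, then a $6$--vertex is joined by thin edges to at most one $5$--vertex, and a flat vertex to none.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $uv_1,uv_2,uv_3$ be such edges. The thin edges at $v_2$ are consecutive, at least three in number, and include $v_2u$. So they include $v_2v_1$ or $v_2v_3$, contrary to \eqref{e:55}.

(2) Let a thin edge join a $6$--vertex $u$ to a $5$--vertex $v$. In an adapted refinement, Lemma~\ref{l:56} gives a flippable edge $ub$ with apexes $v,d$. It is not thin, while $uvb$ is a tile. Therefore $ub$ and $ud$ are sides of a square, and $u$ is nonflat. Let $uv'$ be any thin edge to a $5$--vertex. In a refinement adapted to $uv'$, the edge $ub$ has the same apexes and is still flippable. So $v'\in\{v,d\}$ by Lemma~\ref{l:56}. As $ud$ is not thin, $v'=v$.
\end{proof}

\begin{prop}[Discharging]\label{p:dis}
Let $X$ be $\{P_{55},P_{56}\}$--located or $\{P_{55},P_{57},P_{66},N_{55}\}$--located. Then curvature can be moved along edges between nonflat vertices so that the new curvature $\kappa^*$ satisfies
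\[
\kappa^*(v)\leqslant-\varepsilon\val(v)\ \text{ at nonflat interior vertices},\qquad
\kappa^*(v)\leqslant 3-\tfrac79c(v)\ \text{ at boundary vertices}.
\]
Here $\varepsilon\in(0,7/9)$ is a universal constant. Consequently, the sum $\Sigma$ of the valences of all nonflat vertices is at most $4n/\varepsilon$.
\end{prop}
\begin{proof}
The bound at a boundary vertex is at most $4-\varepsilon\val(v)$, so the last assertion follows from \eqref{e:GB}. Under both rules below, a boundary vertex receives at most $\frac29c(v)$. For nonflat $k$--vertices we obtain negative upper bounds on $\kappa^*$ that decrease linearly in $k$ for large $k$. This yields $\varepsilon$.

\medskip\noindent
{\bf Case I:} $X$ is $\{P_{55},P_{56}\}$--located. Along each of its thin edges, a positive vertex sends $2/9$, and a $5$--vertex with $s=2$ sends $1/100$. The latter has $\kappa=0$ and at least one thin edge. Since $10/9>1$ and $6/9>1/2$, all $5$--vertices end up negative. By Lemma~\ref{l:tiling}, flat vertices receive nothing, while other $6$--vertices have $\kappa\leqslant-1/2$ and receive at most $2/9$. A $7$--vertex receives at most $8/9+7/100<1$. A $k$--vertex with $k\geqslant8$ has $\kappa\leqslant-k/4$ and receives at most $(4/27+1/100)k<k/6$.

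\medskip\noindent
{\bf Case II:} $X$ is $\{P_{55},P_{57},P_{66},N_{55}\}$--located. We need three facts.

(i) \emph{No triangular tile contains two $5$--vertices $u,v$.} Otherwise $uv$ is a side of a square, by \eqref{e:55}. Choose its diagonal through $u$, and no other diagonal at $u$ or $v$. Then $\deg v=5$, $\deg u=6$, and the diagonal is flippable. This contradicts Lemma~\ref{l:56}.

(ii) \emph{A $7$--vertex with $s=0$ is adjacent to no $5$--vertex.} Its edges are thin, so this follows from Lemma~\ref{l:wheel}.

(iii) \emph{If each of two $6$--vertices is joined to a $5$--vertex by a thin edge, then no thin edge joins them to each other.} By Lemma~\ref{l:56}, neither vertex has a flippable edge in a refinement with no diagonals at it. Now apply Lemma~\ref{l:wheel}.

Call a vertex \emph{rich} if it is a boundary vertex, a $k$--vertex with $k\geqslant7$, or a $6$--vertex with $s\geqslant2$. In each of its triangular tiles, a $5$--vertex sends $2/9$ to every rich vertex and $1/11$ to every $6$--vertex with $s=1$.

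By (i), a $6$--vertex with $s=1$ receives at most $5/11<1/2$. By (i) and (ii), a rich $k$--vertex receives nothing if $k+s=7$, and at most $\frac29(k-s)$ if $k+s\geqslant8$. In the latter case
\[
\kappa^*\leqslant-\tfrac1{36}(k-s)-\tfrac34(k+s-8)<0.
\]

Let $v$ be a $5$--vertex. If two consecutive thin edges at $v$ lead to vertices $u,u'$ that are not rich, then $uu'$ is a side of a square, by (iii). Hence one of any three consecutive thin edges leads to a rich vertex, for otherwise the middle endpoint would lie in two squares. If $s(v)=0$, it follows that $v$ has three rich neighbours, or else two rich neighbours and two neighbours that are $6$--vertices with $s=1$. So $v$ sends at least $\min\{12/9,\,8/9+4/11\}>1$. If $s(v)\in\{1,2\}$, some edge at $v$ lies in a triangle and a square. By (i), $v$ sends at least $1/11$ along it. This suffices for $s(v)=2$. For $s(v)=1$ the total sent is at least $4/9+1/11>1/2$. For $s(v)\geqslant3$ we already have $\kappa(v)<0$.
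\end{proof}

\subsection{Proof of Theorem A}\label{s:A}
Assume (b). By Lemma~\ref{l:wheel} and $\{P_{66}\}$--location, no two flat vertices are adjacent. So $D$ has at most $2\Sigma\leqslant8n/\varepsilon$ vertices. This is a linear isoperimetric inequality with a universal constant, and (a) follows.

If (b) fails, then $\T$ is disjoint from one of the sets
\[
\{P_{66}\},\qquad\{P_{55}\},\qquad\{P_{56},P_{57}\},\qquad\{P_{56},N_{55}\}.
\]
For each of them, in this order, we give a complex in which no other type from $\T_8$ occurs.
\begin{enumerate}
\item Take the equilateral plane.
\item Take the Archimedean tiling $3.12.12$ and cone off each dodecagon. All degrees are $5$ or $12$.
\item Take the hexagonal tiling. Colour its vertices properly black and white, and its faces properly with three colours. Cone off the faces of the first two colours. In each face of the third colour, join the three black vertices. White vertices now have degree $5$, cone points degree $6$, and black vertices degree $7$. No two white vertices are adjacent, nor are two cone points.
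\item Take the Archimedean tiling $3.4.6.4$, cone off each hexagon, and replace each square by a tetrahedron on its four vertices. Each vertex is the centre of exactly one wheel. It is a $6$--wheel for cone points and a $5$--wheel for the other vertices. Edges at cone points give dwheels of type $P_{56}$, and edges of the original tiling give dwheels of type $N_{55}$.
\end{enumerate}
These complexes are flag, locally $5$--large, simply connected and quasi-isometric to the Euclidean plane. So (a) fails. \hfill$\square$

\section{Flats}\label{s:flat}
Here we prove Theorem B. Throughout the section, $X$ is simply connected, locally $5$--large and $\{P_{55},P_{56}\}$--located.

\subsection{Cycles in minimal fillings}
For $7$--located complexes, the second assertion of the next lemma is \cite[Lemma 3.1]{Oya}.

\begin{lemma}\label{l:short}
In a minimal filling, a cycle of length at most $4$ encloses no vertex. The complex $X$ is flag and has no full $4$--cycle.
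\end{lemma}
\begin{proof}
Tile a minimal filling of a loop of length $n\leqslant4$. If every boundary vertex had $c\geqslant2$, then Proposition~\ref{p:dis} and \eqref{e:GB} would give $6\leqslant4\cdot\frac{13}9$, which is false. So some boundary vertex lies in a single triangle of a refinement. If $n=3$, this triangle is the whole disc. If $n=4$, deleting it leaves a minimal filling with $n=3$. Thus there is no interior vertex. In particular, each $3$--cycle of $X$ bounds a triangle and each $4$--cycle has a diagonal. Since links are flag, so is $X$.
\end{proof}

A \emph{minimal flat of radius $R$} is a minimal filling whose disc is $H_R$. Any two vertices of $H_R$ are joined within $H_R$ by a geodesic of the equilateral plane that is straight except for at most one turn by $\pi/3$. We call such a geodesic \emph{special}.

\begin{prop}\label{p:area}
The complex $X$ satisfies a quadratic isoperimetric inequality. If for some $R$ there is no minimal flat of radius $R$, it satisfies a linear one.
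\end{prop}
\begin{proof}
Tile a minimal filling $D$ of a loop of length $n$. By Proposition~\ref{p:dis}, it suffices to bound the number of flat vertices in terms of $\Sigma$.

Let $C$ be a cycle all of whose vertices are flat. No curvature is moved across $C$, so the vertices enclosed by $C$ have total curvature at most $0$. Let $c'(v)$ count the tiles at $v$ inside $C$. Gauss--Bonnet for the disc bounded by $C$ gives
\begin{equation}\label{e:turn}
\sum_{v\in C}(3-c'(v))\geqslant6.
\end{equation}
Each term is at most $2$, so $C$ fails to be straight at three or more vertices.

A \emph{line} is a maximal edge path that passes straight through its inner vertices, all of which are flat. By \eqref{e:turn}, no line visits a flat vertex twice, and two distinct lines share at most one flat vertex. Lines therefore end at nonflat vertices, and there are at most $\Sigma$ of them. Each flat vertex lies on three lines, so there are at most $\Sigma^2$ flat vertices.

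Now suppose that all vertices within distance $R$ of a vertex $v$ are flat. Developing from $v$ gives a simplicial map $H_R\to D$ that sends all vertices to flat vertices and is injective on stars. If it is not injective, take two closest vertices with the same image. A special geodesic between them maps to a cycle that is straight except at two or fewer vertices, which is impossible. So $H_R$ is a subdisc of $D$, and hence a minimal flat. If there is no minimal flat of radius $R$, every flat vertex is thus reached from a nonflat one by a path of length at most $R$ through flat vertices. This gives at most $5^R\Sigma$ flat vertices.
\end{proof}

\subsection{Local structure of minimal flats}
For vertices of $X$, write $a\simeq b$ if $a,b$ are equal or adjacent. A \emph{diagonal} of a closed walk is a pair of nonconsecutive terms related by $\simeq$. By Lemma~\ref{l:short}, each closed walk of length $4$ has a diagonal. A longer closed walk in $\St(a)$ without diagonals is the rim of a wheel centred at $a$.

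\begin{lemma}\label{l:full}
A minimal flat of radius $R$ maps the star of each vertex of $H_{R-2}$ isomorphically onto a $6$--wheel.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:wheel}, it suffices to show that no edge $ab$ with $a\in H_{R-2}$ is flippable. Suppose that it is, and flip it. Now $a$ has five neighbours $c,x_1,x_2,x_3,d$, in cyclic order, and the $x_i$ are interior vertices of degree $6$. By Lemma~\ref{l:56} and symmetry we may assume that $x_1x_2$ is flippable. By the same lemma, so is $x_3x_2$ or $x_3d$. Flip $x_1x_2$. This gives $x_2$ degree $5$ and does not change the star of $x_3$. Flipping $x_3x_2$ would now give $x_2$ degree $4$. Flipping $x_3d$ would leave $x_2,x_3$ adjacent and both of degree $5$. Both are impossible.
\end{proof}

Let $f\colon H_R\to X$ be a minimal flat and $v$ an interior vertex of $H_R$. A vertex $y$ of $X$ is a \emph{twin} of $v$ if $y\simeq f(u)$ for all six neighbours $u$ of $v$. Redefining $f(v)$ to be $y$ gives another minimal flat.

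\begin{lemma}\label{l:twin}
Let $v\in H_{R-3}$, and let $r_0,\dots,r_5$ be the images of its neighbours in cyclic order.
\begin{enumerate}
\item If $z\simeq f(v),r_0,r_3$, then $z$ is a twin of $v$.
\item Let $z_1,z_2\simeq f(v)$ satisfy $r_0\simeq z_1\simeq z_2\simeq r_3$, $r_0\nsq z_2$ and $z_1\nsq r_3$. Then one of the walks $(r_0,z_1,z_2,r_3,r_2,r_1)$ and $(r_0,z_1,z_2,r_3,r_4,r_5)$ is the rim of a wheel centred at $f(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $(r_{i-1},r_i,r_{i+1},z,z')$ is a closed walk in $\St(f(v))$ without diagonals. Its $5$--wheel and the $6$--wheel of the flat centred at $r_i$ form a dwheel of type $P_{56}$. This dwheel is located, so
\begin{equation}\label{e:twin}
\text{$r_i$ can be replaced by a twin $y$ with $y\simeq z,z'$.}
\end{equation}

(1) The walk $(r_0,r_1,r_2,r_3,z)$ has a diagonal. Otherwise \eqref{e:twin} would replace $r_1$ by a vertex $y\simeq r_3$, contradicting Lemma~\ref{l:full} for the new flat. So $z\simeq r_1$ or $z\simeq r_2$, and the resulting closed walk of length $4$ shows that both hold. In the same way $z\simeq r_4,r_5$.

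(2) Suppose that the first walk has a diagonal. The only candidates are the short diagonals $z_1r_1$, $z_2r_2$ and the long diagonals $z_1r_2$, $z_2r_1$. Assume that neither long one is present and that, say, $z_1\simeq r_1$. The walk $(z_1,z_2,r_2,r_1)$ shows that $z_2\nsq r_2$. Then $(r_1,r_2,r_3,z_2,z_1)$ has no diagonal, and \eqref{e:twin} replaces $r_2$ by a vertex $y\simeq z_1$. So, after changing at most one of $r_1,r_2$, a long diagonal is present. It splits the walk into two walks of length $4$, and these force both short diagonals.

If the second walk also has a diagonal, the same argument gives $z_1\simeq r_5$ and $z_2\simeq r_4$, after changing at most one of $r_4,r_5$. Hence $z_1\simeq r_2,r_5$ or $z_2\simeq r_1,r_4$. By (1), applied to the new flat, $z_1$ or $z_2$ is a twin of $v$. This contradicts $z_1\nsq r_3$ or $z_2\nsq r_0$.
\end{proof}

\subsection{Minimal flats are isometrically embedded}

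\begin{theorem}\label{t:iso}
A minimal flat of radius $R\geqslant3$ restricts to an isometric embedding $H_{R-3}^{(1)}\to X^{(1)}$.
\end{theorem}
\begin{proof}
Suppose not. Let $\gamma$ be a shortest special geodesic in $H_{R-3}$ whose ends $p,q$ satisfy $d(f(p),f(q))<|\gamma|$ for some minimal flat $f$ of radius $R$. Every minimal flat of radius $R$ maps the proper subpaths of $\gamma$ to geodesics. Hence, for every $f$ as above,
\begin{equation}\label{e:avoid}
\text{no geodesic from $f(p)$ to $f(q)$ contains the image of an inner vertex of $\gamma$.}
\end{equation}
By Lemma~\ref{l:full} we have $|\gamma|\geqslant3$, and so $f(p)\neq f(q)$.

Choose such an $f$, a geodesic from $f(p)$ to $f(q)$, and a filling $(E,g)$ of the loop formed by this geodesic and $f(\gamma)$, so that the area of $E$ is least over all three choices. The boundary of $E$ consists of a copy of $\gamma$ and a path $\beta=(\beta_0,\beta_1,\dots)$ mapped onto the geodesic. Fix a tiling of $E$. We shall contradict \eqref{e:GB}.

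\medskip\noindent
{\bf Step 1: the side $\beta$.} We claim that, in any refinement,
\begin{equation}\label{e:taut}
\text{a walk from $\beta_i$ to $\beta_j$ not contained in $\beta$ has length greater than $|i-j|$.}
\end{equation}
Otherwise, substituting the walk into $\beta$ gives a path $\beta'\ne\beta$ that is mapped to a geodesic. It is embedded and, by \eqref{e:avoid}, misses the inner vertices of $\gamma$. So $\gamma\cup\beta'$ bounds a filling of smaller area, a contradiction.

By \eqref{e:taut}, each inner vertex of $\beta$ lies in at least three tiles. Moreover, a vertex off $\beta$ has at most two neighbours on $\beta$, and if it has two, they are consecutive.

\medskip\noindent
{\bf Step 2: the side $\gamma$.} Let $v$ be an inner vertex of $\gamma$. By Lemma~\ref{l:full}, $c(v)\geqslant2$. Suppose that $\gamma$ is straight at $v$, and let $r_0,r_3$ be the images of its neighbours on $\gamma$. We claim that $c(v)\geqslant3$, and that if $c(v)=3$ and $s(v)=0$, then $v$ is adjacent to no $5$--vertex.

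If $c(v)=2$, let $vz$ be the edge between the two tiles, and take a refinement with no diagonal at $v$. By Lemma~\ref{l:twin}(1), $g(z)$ is a twin of $v$. Redefine $f(v)$ and $g(v)$ to be $g(z)$. The vertex $z$ is not on $\gamma$, since proper subpaths of $\gamma$ map to geodesics. It is not on $\beta$, by \eqref{e:avoid} for the new $f$. So $z$ is interior, and its star can be replaced by a fan of triangles at $v$. This lowers the area, a contradiction.

Now let $c(v)=3$ and $s(v)=0$. Let $z_1,z_2$ be the other two neighbours of $v$, ordered so that $r_0\simeq g(z_1)\simeq g(z_2)\simeq r_3$. Suppose, by symmetry, that $z_1$ is a $5$--vertex. In a refinement adapted to $vz_1$, its star maps onto a $5$--wheel $W$. In particular $r_0\nsq g(z_2)$. There is a twin $y$ of $v$ with $W\subseteq\St(y)$. Indeed, if $g(z_1)\simeq r_3$, we take $y=g(z_1)$. Otherwise Lemma~\ref{l:twin}(2) gives a $6$--wheel that forms a dwheel of type $P_{56}$ with $W$, and we take a vertex $y$ whose star contains this dwheel. In both cases $y$ is a twin by Lemma~\ref{l:twin}(1). Redefine $f(v)$ and $g(v)$ to be $y$, and replace the star of $z_1$ by a fan at $v$. Again the area drops. This proves the claim.

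\medskip\noindent
{\bf Step 3: vertices near $\beta$.} Call an inner vertex of $\beta$ \emph{idle} if $c=3$ and $s=0$. If the tile on $\beta_i\beta_{i+1}$ is a triangle, let $a_i$ be its third vertex. A positive vertex is \emph{heavy} if it is joined by thin edges to two idle vertices. By Step 1 and Lemma~\ref{l:short}, a heavy vertex is some $a_i$, with $\beta_i,\beta_{i+1}$ idle. It is adjacent to $a_{i-1}$ and $a_{i+1}$, which we call its \emph{flanks}. They do not lie on $\beta$. If $s(a_i)=0$, both edges to the flanks are thin. If $s(a_i)=1$, exactly one is. An interior vertex equals $a_i$ for at most one $i$, so it is a flank of at most two heavy vertices.

Let $u=a_i$ be a $7$--vertex with $s(u)=0$, and let $\beta_i,x_1,\dots,x_5,\beta_{i+1}$ be its neighbours in cyclic order. No $x_j$ lies on $\beta$. If $x_1$ is heavy then $x_1=a_{i-1}$, and if $x_5$ is heavy then $x_5=a_{i+1}$. No other heavy vertex has $u$ as a flank. We say that $u$ \emph{excuses}
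\[
x_2\ \text{ if $x_1$ is heavy},\qquad x_4\ \text{ if $x_5$ is heavy},\qquad x_3\ \text{ if both are heavy}.
\]

\noindent
{\bf Claim.} A positive vertex $w$ excused by $u$ has no neighbour on $\beta$, and is excused by no other vertex.

\medskip\noindent
\emph{Proof of Claim.} By Lemma~\ref{l:short}, a cycle of length at most $4$ through $u$ cannot separate two neighbours of $u$ that are not on it.

Suppose that $w$ is adjacent to $\beta_j$. By symmetry let $j\geqslant i+1$. Applying \eqref{e:taut} to $(\beta_i,u,w,\beta_j)$ gives $j\leqslant i+2$. Then the cycle $(u,w,\beta_j,\dots,\beta_{i+1})$ has length at most $4$ and separates $x_1$ from $x_5$, which is impossible.

Suppose that $w$ is also excused by $u'=a_k$, where by symmetry $k>i$. Applying \eqref{e:taut} to $(\beta_i,u,w,u',\beta_{k+1})$ gives $k\leqslant i+2$.

Let $k=i+1$, and write $w=x_j$. The cycle $(u,w,u',\beta_{i+1})$ misses $\beta_i$, so it contains all of $x_{j+1},\dots,x_5$. Thus $w=x_4$ and $x_5=u'$. But then $x_5$ is not heavy, and $u$ does not excuse $w$.

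Let $k=i+2$. If $w=x_2$, then $x_1=a_{i-1}$, and the walk $(\beta_{i-1},x_1,w,u',\beta_{i+3})$ violates \eqref{e:taut}. So $w\in\{x_3,x_4\}$, and $x_5=a_{i+1}$ is heavy. Its flanks $u,u'$ lie in no square, so $s(x_5)=0$. Its five neighbours are $\beta_{i+1},\beta_{i+2},u',x_4,u$. By \eqref{e:55}, $x_4$ is not positive, so $w=x_3$. Now the cycle $(u,w,u',x_5)$ separates $x_4$ from $\beta_i$, which is impossible. \hfill$\square$

\medskip\noindent
{\bf Step 4: discharging.} Starting from $\kappa$, let each positive vertex $v$ send the following amount along each thin edge $vu$:
\begin{itemize}
\item $0$, if $u$ is idle or $u$ excuses $v$;
\item $1/2$, if $u$ is a boundary vertex that is not idle, or if $v$ is heavy and $u$ is a flank of $v$;
\item $1/4$, otherwise.
\end{itemize}
By the Claim, heavy vertices are not excused, so the cases do not overlap.

A heavy vertex sends at least its curvature to its flanks. Any other positive vertex sends $0$ along at most one thin edge, by the Claim. It therefore sends at least $4\cdot\frac14$ if $s=0$, and at least $2\cdot\frac14$ if $s=1$. By \eqref{e:55}, no $5$--vertex receives anything. So all $5$--vertices end with curvature at most $0$.

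The same is true for the other interior vertices, by Lemma~\ref{l:tiling}. A $6$--vertex that receives something has $\kappa\leqslant-1/2$ and receives at most $1/2$. A $k$--vertex with $k\geqslant7$ receives at most $\frac14(\lfloor2k/3\rfloor+2)$. This is at most $k-6+s/2$, unless $k=7$ and $s=0$. Such a $7$--vertex $u$ has $\kappa=-1$, and we check that it receives at most $1$. If $u$ is a flank of no heavy vertex, it receives at most $4\cdot\frac14$. If it is a flank of exactly one, say $x_1$, it receives $1/2$ from $x_1$, nothing from $x_2$, and $1/4$ from at most two of $x_3,x_4,x_5$. If it is a flank of two, it receives $1/2$ from each and nothing else.

Finally, consider a boundary vertex lying in $c$ tiles. It receives at most $1/2$ along each of at most $c-1$ thin edges. If $c\geqslant4$, there are at most $2(c-3)$ senders (for $c=4$ use Lemma~\ref{l:tiling}(1)), so it ends with at most $0$. The same holds if $c=3$ and $s\geqslant1$, as there is then at most one thin edge. By Steps 1 and 2, each remaining boundary vertex other than $p$, $q$ and the turning vertex of $\gamma$ has $\kappa=0$ and receives nothing. Each of $p,q$ ends with at most $3-c+(c-1)/2\leqslant2$. The turning vertex, if there is one, has $c\geqslant2$ and ends with at most $3/2$. So the total curvature is at most $11/2$, contradicting \eqref{e:GB}.
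\end{proof}

\noindent
\emph{Proof of Theorem B.} The quadratic inequality is part of Proposition~\ref{p:area}. If every $H_R^{(1)}$ embeds isometrically, then $X^{(1)}$ contains arbitrarily thick geodesic triangles. If some $H_R^{(1)}$ does not, then by Theorem~\ref{t:iso} there is no minimal flat of radius $R+3$, and $X^{(1)}$ is hyperbolic by Proposition~\ref{p:area}. In the locally finite cocompact case, isometric embeddings of the $H_R^{(1)}$ can be translated so that their centres lie in a finite set. A diagonal argument then gives an isometric embedding of the whole plane. \hfill$\square$

\section{Triangulations of three-manifolds}\label{s:man}
We now deduce Theorem C from Theorem B. The plan follows \cite[Section 4]{Osa}: we describe the short cycles in vertex links, and then examine the link of the central edge of a dwheel.

\subsection{Triangulations of the $2$--sphere}
Let $Y$ be a vertex link of a triangulation as in Theorem C. It is a $2$--sphere whose vertices have degree $5$ or $6$, and
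\begin{equation}\label{e:pair}
\text{each vertex of degree $5$ has at most one neighbour of degree $5$.}
\end{equation}
A \emph{double star} is the union of the stars of two adjacent vertices of degree $5$. A disc in $Y$ is \emph{standard} if it has no interior vertex, or is a star, or is the star of a vertex of degree $5$ with one triangle attached along an edge, or is a double star.

\begin{lemma}\label{l:sphere}
Every cycle of length at most $6$ in $Y$ bounds a standard disc. In particular, $Y$ is flag and has no full $4$--cycle, and each full cycle of length $5$ or $6$ bounds a star or a double star.
\end{lemma}
\begin{proof}
The sphere $Y$ has twelve vertices of degree $5$. So the cycle bounds a disc $\Delta$ with at most six of them in its interior. We show by induction on area that every such disc with boundary length at most $6$ is standard. Let $c(b)$ count the triangles of $\Delta$ at a boundary vertex $b$. Gauss--Bonnet gives $\sum_b(3-c(b))\geqslant0$.

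If some $c(b)=1$, then $\Delta$ is a triangle, or we delete that triangle and apply induction. So assume that all $c(b)\geqslant2$. Then no interior edge joins two boundary vertices. Indeed, it would split $\Delta$ into discs of total boundary length at most $8$. By induction, one of them would be a triangle or neither would have an interior vertex, and in both cases some $c(b)=1$.

Suppose that $c(b)=2$, and let $z$ be the interior neighbour of $b$. Deleting the two triangles at $b$ leaves a standard disc $\Delta'$, in which the boundary vertex $z$ lies in $\deg z-2\geqslant3$ triangles. So $\Delta'$ is not a star. It is not a double star, by \eqref{e:pair}, as $z$ would have degree $5$ and be adjacent to both centres. If $\Delta'$ has no interior vertex, then $\Delta$ is the star of $z$. If $\Delta'$ is a star with a triangle attached, then $\Delta$ is a double star.

It remains to exclude the case where all $c(b)=3$. Let $z_i$ be the third vertex of the triangle on the boundary edge $b_ib_{i+1}$. The $z_i$ are interior, and consecutive ones are adjacent. Suppose that $z_i=z_j$ with $i\ne j$. Then one of the cycles $(z_i,b_{i+1},\dots,b_j)$ and $(z_i,b_{j+1},\dots,b_i)$ has length at most $4$. They enclose $z_{i+1}$ and $z_{j+1}$ respectively, contrary to induction. So the $z_i$ form a cycle. It bounds a smaller standard disc, in which $z_i$ lies in $\deg z_i-3\geqslant2$ triangles. This disc is a star or a double star, and its boundary vertices lying in two triangles have degree $5$. Either case contradicts \eqref{e:pair}.
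\end{proof}

\subsection{Proof of Theorem C}
Let $X$ be the universal cover of $M$. By Lemma~\ref{l:sphere}, it is locally $5$--large. For each wheel $(v;C)$ with $|C|\leqslant6$, choose a star or double star in $X_v$ bounded by $C$, and call its set $K$ of interior vertices the \emph{cap} of the wheel. Either $K=\{y\}$ and the edge $vy$ has degree $|C|$, or $K=\{y,z\}$, $|C|=6$, and the edges $vy,vz$ of the triangle $vyz$ have degree $5$.

Consider a planar dwheel formed by two such wheels $(v;C)$ and $(v';C')$, with caps $K,K'$. Let $a,b$ be the neighbours of $v'$ in $C$. The link $L$ of the edge $vv'$ is a cycle of length $5$ or $6$. The triangles at $v'$ of the disc chosen for $C$ determine an arc $\alpha\subset L$ from $a$ to $b$. It has length $2$ or $3$, and its inner vertices lie in $K$. Define $\alpha'$ similarly.

If $|\alpha|=3$, then $K=\{y,z\}$. The hypothesis applied to $vy$ shows that $vv'$ has degree $6$, and therefore $|\alpha'|=3$. By symmetry, the only other possibility is $|\alpha|=|\alpha'|=2$. Then $\alpha=\alpha'=(a,y,b)$ with $y\in K\cap K'$. If moreover $K'=\{y,z\}$, the hypothesis applied to $v'y$ shows that $vy$ has degree $6$. So, up to exchanging the wheels, one of the following holds:
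\begin{enumerate}
\item[(i)] $K=K'=\{y\}$;
\item[(ii)] $K=\{y\}$, $K'=\{y,z\}$, and $|C|=|C'|=6$;
\item[(iii)] both caps are pairs, $|\alpha|=3$, and $|C|=|C'|=6$.
\end{enumerate}
In case (i) the dwheel lies in $\St(y)$. Hence $X$ is $\{P_{55},P_{56}\}$--located. In particular it is flag, by Lemma~\ref{l:short}.

Suppose that $H_3$ is isometrically embedded in $X$. Each vertex of $H_2$ is the centre of a $6$--wheel in $H_3$. Wheels with adjacent centres form a dwheel of diameter $3$, so they satisfy (ii) or (iii). Assume that the wheel at some $v\in H_1$ has cap $\{y\}$, and let $v',v''$ be consecutive vertices of its rim. Their caps are pairs containing $y$, so $v'y$ and $v''y$ have degree $5$. If $\{y,z\}$ is the cap at $v'$, then the distinct triangles $v'yv''$ and $v'yz$ violate the hypothesis for the edge $v'y$.

So all caps at vertices of $H_1$ are pairs, and (iii) holds for all six edges at the centre of $H_3$. But only two boundary vertices of a double star lie in three of its triangles. This contradiction and Theorem B show that $X^{(1)}$ is hyperbolic. Hence so is $\pi_1(M)$. \hfill$\square$

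\section{Final remarks}

\subsection{Sharpness}
The six conditions in $\T_8$ are independent: a complex consisting of one dwheel, together with its tetrahedron in the nonplanar case, violates just one of them. So both hypotheses in Theorem A(b) are strictly weaker than $8$--location, and the hypothesis of Theorem B is strictly weaker than $7$--location.

Neither $P_{55}$ nor $P_{56}$ can be omitted from Theorem B, even if $N_{55}$ is added. Examples (2) and (3) of Subsection~\ref{s:A} are not hyperbolic, and they contain no isometric copy of $H_2$, since they have no dwheel of type $P_{66}$.

The ban on $4$--wheels cannot be omitted either. Replace each square of the square tiling of the plane by a tetrahedron. The only wheel of this flag complex centred at a given vertex has the four grid neighbours as its rim. As the grid is bipartite, there are no dwheels at all, yet the complex is not hyperbolic.

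\subsection{Questions}
We do not know whether the asphericity and biautomaticity theorems of \cite{GP} and \cite{Oya} hold without $N_{55}$. Nor do we know whether a non-hyperbolic group acting geometrically on a complex as in Theorem B must contain $\mathbb Z^2$. Finally, we have not constructed closed triangulations that satisfy the hypothesis of Theorem C but not Thurston's condition, and it would be interesting to have explicit ones.

\end{document}
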